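\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\ou}{\overline{u}}
\newcommand{\wt}{\widetilde{\theta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short proof of continuous loss of regularity for SQG]{A short proof of continuous loss of regularity for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

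\begin{abstract}
C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski proved that, for $s\in(3/2,2)$, the SQG equation has compactly supported classical solutions which start arbitrarily small in $H^s$, are determined by their initial data, and have Sobolev exponent exactly $s/(1+ct)$ at time $t$. We give a short, self-contained proof of their theorem, valid for all $s\in(1,2)$. The growth mechanism is theirs. The simplification is that no error equation is ever differentiated: one stability lemma, based on an $L^q$ estimate and interpolation, controls the background flow, the perturbation and the gluing. Uniqueness follows from an $L^2$ energy estimate.
\end{abstract}

\maketitle

{\small Keywords: surface quasi-geostrophic equation, ill-posedness, continuous loss of regularity, hyperbolic flow, weak-strong stability.}

\section{Introduction}

This paper studies rough solutions of the surface quasi-geostrophic (SQG) equation
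\begin{equation}\label{sqg}
\p_t\theta+v[\theta]\cdot\na\theta=0
\end{equation}
on $\R^2\times[0,T]$. Here, with $x^\perp=(-x_2,x_1)$,
\begin{equation}\label{bs}
v[f](x):=\frac1{2\pi}\,\mathrm{p.v.}\int\frac{(x-y)^\perp}{|x-y|^3}f(y)\,\dd y=-\na^\perp(-\Delta)^{-1/2}f(x).
\end{equation}

The equation is a geophysical model \cite{HPGS}, which Constantin, Majda and Tabak \cite{CMT} proposed as a two-dimensional analogue of the 3D Euler equations. It is locally well-posed in $H^s$ for $s>2$. Ill-posedness in $H^2$ is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM}, who also treated $s\in(3/2,2)$, and to Jeong and Kim \cite{JK}. For every $s\in(1,2)$, Chen, Miao and Xie \cite{CMX} recently used shear flows to construct solutions that lose a fixed amount of $H^s$ regularity at once. The corresponding result for the 2D Euler equations is in \cite{CMOgap}.

Hyperbolic flows can instead destroy regularity gradually; see \cite{BC,J} for the 2D Euler equations. For SQG and $s\in(3/2,2)$, C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} constructed a solution whose Sobolev exponent is known exactly at each time and decreases continuously from $s$. Jeong, Mart\'inez-Zoroa and O\.za\'nski \cite{JMO} then obtained a result of the same kind for the 3D Euler equations. Our purpose is to give a simpler proof of the main theorem of \cite{CMO}.

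\subsection{Main results}

Throughout the paper $s\in(1,2)$, $P\geq4$ is an even integer, and
\begin{equation}\label{constants}
c:=\frac{s-1}6,\qquad \gamma:=\frac{\min(s-1,2-s)}{100}.
\end{equation}
We call a function on $\R^2$ \emph{symmetric} if it is odd in $x_2$ and invariant under the rotation $R$ by the angle $2\pi/P$. Since $P$ is even, such a function is odd in $x_1$ too. We call a smooth solution of \eqref{sqg} on $[0,T]$ \emph{admissible} if its initial datum is symmetric and lies in $C_c^\infty(\R^2\setminus\{0\})$.

The first result adds a growing layer to any admissible solution. The layer is placed in the annulus
\[
A_\lambda:=\{x\in\R^2\colon \lambda^{-1}\leq|x|\leq\lambda^{-1/2}\}.
\]

\begin{thm}[Norm inflation]\label{T_infl}
There are $T\in(0,1)$, depending only on $s$, and $C_P\geq1$, depending only on $P$, with the following property. Let $\theta$ be admissible on $[0,T]$. For each sufficiently large $\lambda$ there are smooth functions $\eta,\psi$ such that $\theta+\eta$ is admissible on $[0,T]$, the functions $\eta(\cdot,0)$ and $\psi(\cdot,t)$, $t\in[0,T]$, are supported in $A_\lambda$, and
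\begin{equation}\label{small}
E_\lambda:=\sup_{t\in[0,T]}\Big(\|v[\eta]\|_{L^\infty}+\sup_{x\neq0}\frac{|\eta|}{|x|}+\|\na\eta\|_{L^\infty(\R^2\setminus A_\lambda)}+\|\eta-\psi\|_{H^{s+\gamma}}\Big)\to0
\end{equation}
as $\lambda\to\infty$. Moreover, with $\mu:=\lambda^{1/c}$, for all $t\in[0,T]$ and $\beta\in[0,2]$,
\begin{equation}\label{growth}
\|\psi\|_{H^\beta}\leq C_P\frac{\mu^{\beta(1+ct)-s}}{\log\lambda},\qquad
\|\na\psi\|_{L^2}\geq C_P^{-1}\frac{\mu^{1+ct-s}}{\log\lambda}.
\end{equation}
\end{thm}

Adding infinitely many layers produces a solution in the following class, which is the one used in \cite{CMO}.

\begin{defn}[Classical solution]\label{D}
A continuous function $\theta$ on $\R^2\times[0,T]$ is a \emph{classical solution} if it lies in $L^\infty([0,T];H^{1+\alpha})$ for some $\alpha>0$, and at every point it is differentiable in $x$ and in $t$ and satisfies \eqref{sqg}.
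\end{defn}

\begin{thm}[Main result]\label{T_main}
Let $s\in(1,2)$, $\varepsilon>0$, let $P\geq4$ be even, and let $T$ be as in Theorem~\ref{T_infl}. Then \eqref{sqg} has an odd-odd, $P$-fold symmetric classical solution $\theta$ on $[0,T]$ such that $\|\theta(\cdot,0)\|_{H^s}\leq\varepsilon$ and, for every $t\in[0,T]$,
\[
\supp\theta(\cdot,t)\subset B_\varepsilon,\qquad
\theta(\cdot,t)\in H^{\frac s{1+ct}},\qquad
\theta(\cdot,t)\notin H^\beta\quad\text{if }\beta>\frac s{1+ct}.
\]
Every classical solution with the same initial datum, symmetric or not, coincides with $\theta$.
\end{thm}

\begin{rem}
The main theorem of \cite{CMO} is this statement for $s\in(3/2,2)$, with some $c>0$ and some large $P$. To our knowledge the range $s\in(1,3/2]$ is new.
\end{rem}

\subsection{Ideas of the proof}

We keep the geometry of \cite{CMO}. A cut-off copy of the steady state $\sin(\lambda x_1)\sin(\lambda x_2)$, the \emph{background}, has a hyperbolic point with strain $\log\lambda$. A much finer wave packet, the \emph{perturbation}, is placed at this point, and by time $t$ its frequency has been multiplied by $\lambda^t$. Each layer consists of $P$ rotated copies of this pair, and the layers accumulate at the origin. What changes is the analysis, which has three steps.\\

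\noindent\texttt{Step 1.} We prove one stability lemma for pseudosolutions, that is, approximate solutions (Lemma~\ref{L_stab}).\\

Suppose that a pseudosolution lives at frequencies up to $\nu$ and has Lipschitz norm $O(\log\nu)$. We estimate its distance from the exact solution only in $L^2$ and in $L^p$, with $p$ large. The exact solution obeys the usual $H^k$ energy estimate, with $k$ large. Interpolation then gives all the other error bounds at the cost of a small power of $\nu$. This replaces the separate $L^\infty$, $C^1$, $C^{1,\alpha}$ and Sobolev estimates made in \cite{CMO} for the background error and again for the perturbation error. Combining stability in a weak norm with a bound in a strong norm is a classical device (see for example \cite{BS}), and Luo \cite{Luo} uses a related bootstrap to prove norm inflation.\\

\noindent\texttt{Step 2.} We apply the lemma twice to obtain Theorem~\ref{T_infl}.\\

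The first pseudosolution is the given solution $\theta$ plus the background. The older layers enter only through its residual, where the bound $v[\theta]=O(|x|^2)$ is enough. We therefore need neither a gluing lemma nor a large $P$. The second pseudosolution is the resulting exact solution $\phi$ plus a packet transported by $v[\phi]$. The packet sits at a critical point of $\phi$, so it hardly acts back on $\phi$. Transport by the exact background flow, and a similar use of the vanishing of the background, appear in \cite{JMO}. Our packet has width $\lambda^{-5}$, frequency $\mu$ and $H^s$ norm at most $1$, so its initial gradient is $O(\lambda^5\mu^{1-s})$. For any $s>1$ this is small once $\mu$ is a large power of $\lambda$.\\

\noindent\texttt{Step 3.} We iterate Theorem~\ref{T_infl} and pass to the limit.\\

Each layer is chosen so small that the remaining tail of the initial datum is negligible even after multiplication by the $L^2$ stability constant of the solution built so far. The standard weak-strong estimate then shows that our smooth solutions converge to \emph{every} classical solution with the limiting datum. This gives uniqueness without following the trajectories of a rough solution.\\

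Section~\ref{sec_prelim} contains the stability lemma, and Section~\ref{sec_vel} two elementary velocity estimates. Theorems~\ref{T_infl} and~\ref{T_main} are proved in Sections~\ref{sec_infl} and~\ref{sec_main}. No result of \cite{CMO} is used.

\section{Preliminaries}\label{sec_prelim}

All norms and supports refer to the space variable, and tensors carry the Euclidean norm. We write $B_r=B(0,r)$, $\|f\|_q=\|f\|_{L^q}$, $\|f\|_{H^\beta}=\|(1-\Delta)^{\beta/2}f\|_2$ and
\[
[f]_j:=\|\na^jf\|_\infty+\|\na^jv[f]\|_\infty.
\]
We fix a radial $g\in C_c^\infty(B_1;[0,1])$ with $g=1$ on $B_{1/2}$, the exponent $p:=10/\gamma$, and an integer $k\geq3+32/\gamma$. We use three standard facts, in which $C_*\geq1$ depends only on $p$ and $k$.

\begin{enumerate}
\item[(a)] The field $v[f]$ is divergence free, $\|v[f]\|_{H^\beta}=\|f\|_{H^\beta}$, and $\|v[f]\|_p\leq C_*\|f\|_p$; see \cite[Chapter~II]{S}.
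\item[(b)] If $u$ is smooth and divergence free, and $f$ is a smooth, compactly supported solution of $\p_tf+u\cdot\na f=0$, then the commutator estimate \cite[Lemma~3.4]{MB} gives
\begin{equation}\label{tame}
\ddt\|f\|_{H^k}\leq C_*\big(\|\na u\|_\infty\|f\|_{H^k}+\|u\|_{H^k}\|\na f\|_\infty\big).
\end{equation}
\item[(c)] Each datum in $C_c^\infty$ generates a unique local solution of \eqref{sqg} that is continuous in time with values in every $H^m$. This is what we mean by a smooth solution. It remains compactly supported, and it can be continued as long as its $H^k$ norm stays bounded; see \cite{CMT}.
\end{enumerate}

The time in Theorems~\ref{T_infl} and~\ref{T_main} is
\begin{equation}\label{T}
T:=\frac{\gamma}{8C_*}.
\end{equation}

\begin{lemma}[Interpolation]\label{L_int}
Let $\nu$ be sufficiently large, depending on $s$. If $\|f\|_{H^k}\leq\nu^{k+1}$, then, for $j=0,1,2$ and $\beta\in[0,2]$,
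\[
[f]_j\leq\nu^{j+\gamma}\|f\|_p+\nu^{-3},\qquad \|f\|_{H^\beta}\leq\nu^{\beta+\gamma}\|f\|_2+\nu^{-3}.
\]
\end{lemma}

\begin{proof}
Split $f$ and $v[f]$ smoothly at the frequency $K:=\nu^{1+\gamma/4}$. We apply Bernstein's inequality and (a) to the low frequencies, and the Cauchy--Schwarz inequality in Fourier space to the high ones. This gives the first of the bounds
\[
[f]_j\lec K^{j+2/p}\|f\|_p+K^{j+1-k}\|f\|_{H^k},\qquad
\|f\|_{H^\beta}\lec K^\beta\|f\|_2+K^{\beta-k}\|f\|_{H^k},
\]
and Plancherel's theorem gives the second. By the choice of $p$ and $k$ we have $K^{j+2/p}\leq\nu^{j+3\gamma/4}$, $K^\beta\leq\nu^{\beta+\gamma/2}$ and $K^{3-k}\nu^{k+1}\leq\nu^{-4}$. The spare powers of $\nu$ absorb the constants.
\end{proof}

The \emph{residual} of a function $\ot$ is $F:=\p_t\ot+v[\ot]\cdot\na\ot$. If $\theta$ solves \eqref{sqg}, then $w:=\theta-\ot$ solves
\begin{equation}\label{diff}
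\p_tw+v[\theta]\cdot\na w=-v[w]\cdot\na\ot-F.
\end{equation}

\begin{lemma}[Stability lemma]\label{L_stab}
Let $\nu$ be sufficiently large, depending on $s$. Suppose that $\ot\in C_c^\infty(\R^2\times[0,T])$ and its residual $F$ satisfy, on $[0,T]$,
\begin{equation}\label{hyp}
[\ot]_1\leq5\log\nu,\qquad\|\ot\|_{H^k}\leq\nu^k,\qquad\|F\|_p\leq\nu^{-1-5\gamma},\qquad\|F\|_2\leq\nu^{-s-5\gamma}.
\end{equation}
Then the smooth solution $\theta$ with initial datum $\ot(\cdot,0)$ exists on $[0,T]$, and there, with $w=\theta-\ot$,
\begin{equation}\label{concl}
\|\theta\|_{H^k}\leq\nu^{k+\gamma},\qquad\|w\|_{H^{s+\gamma}}\leq\nu^{-\gamma},\qquad[w]_j\leq\nu^{j-1-\gamma}\quad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Consider any interval $[0,T']\subset[0,T]$ on which $\theta$ exists and $[w]_1\leq1$. There $[\theta]_1\leq6\log\nu$, so \eqref{tame} and \eqref{T} give $\|\theta\|_{H^k}\leq\nu^{k+6C_*T}\leq\nu^{k+\gamma}$. In particular $\|w\|_{H^k}\leq\nu^{k+1}$. For $q\in\{2,p\}$, \eqref{diff} and (a) give
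\[
\ddt\|w\|_q\leq5C_*(\log\nu)\|w\|_q+\|F\|_q,\qquad\text{so}\qquad\|w\|_q\leq\nu^\gamma\sup_{[0,T]}\|F\|_q.
\]
By Lemma~\ref{L_int}, $[w]_j\leq\nu^{j-1-3\gamma}+\nu^{-3}$ and $\|w\|_{H^{s+\gamma}}\leq\nu^{-2\gamma}+\nu^{-3}$. Hence \eqref{concl} holds on $[0,T']$, and in particular $[w]_1\leq1/2$ there. By continuity and (c) we can take $T'=T$.
\end{proof}

\section{Velocities of symmetric and oscillatory functions}\label{sec_vel}

We write $\cS f:=\sum_{m=0}^{P-1}f\circ R^m$. This function is symmetric whenever $f$ is odd in $x_2$.

\begin{lemma}[Decay at the origin]\label{L_decay}
An admissible solution $\theta$ is symmetric at all times and vanishes in a time-independent neighbourhood of the origin. Moreover $v[\theta](Rx,t)=Rv[\theta](x,t)$ and
\[
|v[\theta](x,t)|\lec_\theta|x|^2,\qquad|\na v[\theta](x,t)|\lec_\theta|x|.
\]
\end{lemma}

\begin{proof}
Let $O$ be either $R$ or the reflection $\mathrm{diag}(1,-1)$. By \eqref{bs}, $v[(\det O)f\circ O]=O^{-1}v[f]\circ O$. Thus $(\det O)\,\theta\circ O$ is a smooth solution with the same datum as $\theta$, and so equals $\theta$. It follows that $v[\theta](Ox,t)=Ov[\theta](x,t)$. In particular the flow fixes the origin, which keeps the support of $\theta$ away from it. The matrix $\na v[\theta](0,t)$ commutes with the reflection, so it is diagonal. It also commutes with $R$, so it is a multiple of the identity. Its trace is zero, so it vanishes. Taylor's theorem gives the two bounds.
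\end{proof}

\begin{lemma}[Velocity of a wave packet]\label{L_wave}
Let $f(x)=g((x-x_0)/r)\ee^{i\omega\cdot x}$, where $r|\omega|\geq1$. Then $V:=v[f]+|\omega|^{-1}\na^\perp f$ satisfies
\[
\|V\|_2\lec|\omega|^{-1},\qquad\|\na^jV\|_\infty\lec r^{-1}|\omega|^{j-1}\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
The map $f\mapsto V$ has symbol $i\xi^\perp(|\omega|^{-1}-|\xi|^{-1})$, whose modulus is at most $|\xi-\omega|/|\omega|$. Writing $\xi=\omega+\zeta/r$, we obtain
\[
|\widehat V(\xi)|\leq r|\omega|^{-1}|\zeta|\,|\widehat g(\zeta)|,\qquad|\xi|\leq|\omega|(1+|\zeta|),\qquad\dd\xi=r^{-2}\dd\zeta.
\]
Now take the $L^2$ norm of $\widehat V$ and the $L^1$ norm of $|\xi|^j\widehat V$.
\end{proof}

\section{Norm inflation}\label{sec_infl}

This section proves Theorem~\ref{T_infl}. Fix an admissible $\theta$. We always take $\lambda$ sufficiently large, and all estimates are uniform in $t\in[0,T]$. Unless we say otherwise, implicit constants may depend on $s$, $P$ and $\theta$. They never depend on $\lambda$. Set
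\[
L:=\log\lambda,\qquad r:=\lambda^{6\gamma-1},\qquad z_0:=(Pr,0).
\]
The $P$ rotated copies of the disc $B(z_0,r)$ are pairwise disjoint, lie in $A_\lambda\setminus B_r$, and do not meet the support of $\theta$.

\subsection{The background flow}

With $y=x-z_0$, define the time-independent functions
\[
b:=\cS\Big(\frac{\sqrt2L}{\lambda}\,g(y/r)\sin(\lambda y_1)\sin(\lambda y_2)\Big),\qquad
\ou:=-\frac{\na^\perp b}{\sqrt2\lambda},\qquad V:=v[b]-\ou.
\]
Near $z_0$ we have $\ou=L\lambda^{-1}(\sin(\lambda y_1)\cos(\lambda y_2),-\cos(\lambda y_1)\sin(\lambda y_2))$, so that
\begin{equation}\label{saddle}
\na b(z_0)=0,\qquad\ou(z_0)=0,\qquad\na\ou(z_0)=\mathrm{diag}(L,-L).
\end{equation}
The function $b$ is a combination, with coefficients $O(L/\lambda)$, of $4P$ wave packets with $|\omega|=\sqrt2\lambda$. Lemma~\ref{L_wave} and direct differentiation give, for $j=0,1,2$ and $\beta\in[0,k]$,
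\begin{equation}\label{b_est}
\begin{gathered}
\|V\|_2\lec L\lambda^{-2},\qquad\|\na^jV\|_\infty\lec L\lambda^{j-1-6\gamma},\\
[b]_j\lec L\lambda^{j-1},\qquad\|b\|_{H^\beta}\lec L\lambda^{\beta-2+6\gamma}.
\end{gathered}
\end{equation}
A derivative falling on $g$ costs only $r^{-1}=o(\lambda)$, so $|\na b|$ and $|\na\ou|$ are both at most $(\sqrt2+o(1))L$. Therefore $[\theta+b]_1\leq3L$, and also $\|\theta+b\|_{H^k}\leq\lambda^k$.

We have $\ou\cdot\na b=0$ identically, and $\ou\cdot\na\theta=0$ because the supports are disjoint. The residual of $\theta+b$ is thus
\[
F=v[\theta]\cdot\na b+V\cdot\na(\theta+b).
\]
By Lemma~\ref{L_decay}, \eqref{b_est} and $18\gamma<1$,
\[
\|F\|_\infty\lec Lr^2+L^2\lambda^{-1-6\gamma}\lec L^2\lambda^{-1-6\gamma},\qquad
\|F\|_2\lec Lr^3+L^2\lambda^{-2}\lec L^2\lambda^{-2}.
\]
Since $\|F\|_p\leq\|F\|_2+\|F\|_\infty$ and $s+5\gamma<2$, the hypotheses \eqref{hyp} hold with $\nu=\lambda$. Lemma~\ref{L_stab} gives an admissible solution
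\[
\phi=\theta+b+w
\]
on $[0,T]$, where $w$ obeys \eqref{concl} with $\nu=\lambda$. In particular
\begin{equation}\label{phi_est}
[\phi]_1\leq4L,\qquad[\phi]_2\leq\lambda^2,\qquad\|\phi\|_{H^k}\leq\lambda^{k+\gamma}.
\end{equation}
Let $u:=v[\phi]$, and let $z(t)$ be the trajectory of $u$ starting from $z_0$. By \eqref{T}, Gronwall's inequality with rate $4L$ or $4C_*L$ costs a factor of at most $\lambda^{\gamma/2}$ on $[0,T]$.

\begin{lemma}[The hyperbolic region]\label{L_hyp}
The disc $D(t):=B(z(t),\lambda^{-3})$ lies in $B(z_0,r)$, and on $D(t)$
\[
|\na u-\mathrm{diag}(L,-L)|\leq1,\qquad|\na\phi|\leq\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
We have $u-\ou=v[\theta]+V+v[w]$. By Lemma~\ref{L_decay}, \eqref{b_est} and \eqref{concl},
\[
|u-\ou|\lec\lambda^{-1-\gamma},\qquad|\na u-\na\ou|\lec\lambda^{-\gamma}\qquad\text{on }B(z_0,r).
\]
In particular $|u(z_0,t)|\lec\lambda^{-1-\gamma}$. Since $|z'(t)|\leq|u(z_0,t)|+4L|z(t)-z_0|$, Gronwall's inequality shows that every $x\in D(t)$ satisfies $|x-z_0|\lec\lambda^{-1-\gamma/2}=o(r)$. For such $x$,
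\[
|\na u(x,t)-\na\ou(z_0)|\lec\lambda^{-\gamma}+\|\na^2\ou\|_\infty|x-z_0|\lec L\lambda^{-\gamma/2},
\]
and the first bound follows from \eqref{saddle}. Next, $\na\phi(z_0,0)=0$, and critical points of a transported function move with the flow. Hence $\na\phi(z(t),t)=0$, and the second bound follows from $[\phi]_2\leq\lambda^2$.
\end{proof}

\subsection{The perturbation}

Recall that $\mu=\lambda^{1/c}$. By \eqref{constants},
\begin{equation}\label{mu}
\mu^{s-1}=\lambda^6,\qquad\mu\geq\lambda^6,\qquad\lambda\geq\mu^{16\gamma}.
\end{equation}
Let $h$ solve the linear problem
\[
\p_th+u\cdot\na h=0,\qquad h(x,0)=h_0(x):=\frac1{L\lambda\mu}\,g\big(\lambda^5(x-z_0)\big)\sin(\mu x_2),
\]
and set $\psi:=\cS h$. By Lemma~\ref{L_decay} applied to $\phi$, the function $\psi$ is also transported by $u$. The flow of $u$ increases distances by a factor of at most $\lambda^{\gamma/2}$, so
\begin{equation}\label{supp_h}
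\supp h(\cdot,t)\subset B(z(t),\lambda^{-4})\subset D(t).
\end{equation}
Thus the $P$ terms of $\psi$ have disjoint supports, all contained in $A_\lambda$.

\begin{lemma}[Growth of the perturbation]\label{L_growth}
The function $\psi$ satisfies \eqref{growth}.
\end{lemma}

\begin{proof}
In this proof the implicit constants are absolute. Put $a:=\mu^{-s}/L=(L\lambda^6\mu)^{-1}$. Since $\lambda^5\leq\mu/\lambda$,
\[
\|\na^jh_0\|_2\lec a\mu^j\quad(j=0,1,2),\qquad\|\p_2h_0\|_2\gec a\mu,\qquad\|\p_1h_0\|_2\lec a\mu/\lambda.
\]
By \eqref{supp_h} and Lemma~\ref{L_hyp},
\begin{equation}\label{grad_h}
\big|(\p_t+u\cdot\na)\na h-L(-\p_1h,\p_2h)\big|\leq|\na h|,
\end{equation}
and the operator norm of $\na u$ is at most $L+1$ on the support of $h$. Using also $|\na^2u|\leq\lambda^2$, we get
\[
\ddt\|\na h\|_2\leq(L+1)\|\na h\|_2,\qquad\ddt\|\na^2h\|_2\leq2(L+1)\|\na^2h\|_2+\lambda^2\|\na h\|_2,
\]
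while $\|h\|_2$ is constant. As $\ee^{Lt}=\lambda^t$ and $\lambda^2\leq\mu$, it follows that $\|h\|_{H^\beta}\lec a(\mu\lambda^t)^\beta$ for $\beta=0,2$, and by interpolation for all $\beta\in[0,2]$.

For the lower bound we use the cone argument of hyperbolic dynamics. Let $Q:=\|\p_2h\|_2^2-\|\p_1h\|_2^2$. Then $Q(0)\gec a^2\mu^2$, and \eqref{grad_h} gives
\[
Q'\geq2(L-1)\|\na h\|_2^2\geq2(L-1)Q.
\]
Hence $\|\na h\|_2\geq Q^{1/2}\gec a\mu\lambda^t$. Since $\mu\lambda^t=\mu^{1+ct}$, summing over the $P$ copies gives \eqref{growth}.
\end{proof}

\begin{lemma}[Residual of the perturbation]\label{L_res}
We have $[\psi]_0+[\psi]_1\leq\lambda^{-1/2}$, and $\ot:=\phi+\psi$ satisfies \eqref{hyp} with $\nu=\mu$.
\end{lemma}

\begin{proof}
Transport by $u$ gives $\|\psi\|_p\leq(\lambda\mu)^{-1}$ and $\|\na\psi\|_\infty\leq\lambda^{\gamma/2}\|\na h_0\|_\infty\leq1$. By \eqref{tame}, \eqref{phi_est} and \eqref{mu},
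\[
\|\phi\|_{H^k}+\|\psi\|_{H^k}\lec\lambda^{\gamma/2}\big(\mu^{k-s}+\lambda^{k+\gamma}\big)\lec\mu^{k-1}.
\]
Thus $\|\ot\|_{H^k}\leq\mu^k$, and Lemma~\ref{L_int} with $\nu=\mu$ gives
\[
[\psi]_0+[\psi]_1\leq2(\mu^\gamma\lambda^{-1}+\mu^{-3})\leq\lambda^{-1/2}.
\]
Consequently $[\ot]_1\leq5L\leq5\log\mu$. The residual of $\ot$ is
\[
F=v[\psi]\cdot\na\ot=\cS\big(v[h]\cdot\na\ot\big).
\]
The first expression gives $\|F\|_p\leq5C_*L(\lambda\mu)^{-1}\leq\mu^{-1-5\gamma}$.

For the $L^2$ norm we use the second expression. On $D(t)$ we have $|\na\ot|\leq2\lambda^{-1/2}$, by Lemma~\ref{L_hyp}. Outside $D(t)$, \eqref{bs} and \eqref{supp_h} give
\[
|v[h](x)|\lec\frac{\|h\|_1}{|x-z(t)|^2}\lec\frac{\lambda^{-4}\|h\|_2}{|x-z(t)|^2},\qquad\text{so}\qquad\|v[h]\|_{L^2(\R^2\setminus D(t))}\lec\lambda^{-1}\|h\|_2.
\]
Since $\|h\|_2\lec\mu^{-s}$, we conclude from \eqref{mu} that $\|F\|_2\lec(\lambda^{-1/2}+L\lambda^{-1})\mu^{-s}\lec\mu^{-s-8\gamma}$.
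\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_infl}]
By Lemmas~\ref{L_res} and~\ref{L_stab}, the solution with the symmetric datum $(\phi+\psi)(\cdot,0)$ is admissible on $[0,T]$ and equals $\phi+\psi+\widetilde w$, where $\widetilde w$ obeys \eqref{concl} with $\nu=\mu$. This solution is $\theta+\eta$, with
\[
\eta:=b+w+\psi+\widetilde w.
\]
The functions $w$ and $\widetilde w$ vanish at $t=0$, so $\eta(\cdot,0)$ is supported in $A_\lambda$. By \eqref{concl}, \eqref{b_est}, Lemma~\ref{L_res} and $s+7\gamma<2$,
\[
[\eta]_0+[\eta-b]_1+\|\eta-\psi\|_{H^{s+\gamma}}\to0\qquad\text{as }\lambda\to\infty.
\]
Finally, $b$ is supported in $A_\lambda\setminus B_r$ and $\eta-b$ vanishes at the origin. Hence $|\na\eta|\leq[\eta-b]_1$ outside $A_\lambda$, and
\[
\frac{|\eta|}{|x|}\leq\frac{\|b\|_\infty}r+[\eta-b]_1\lec L\lambda^{-6\gamma}+[\eta-b]_1\to0.
\]
This proves \eqref{small}, and \eqref{growth} is Lemma~\ref{L_growth}.
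\end{proof}

\section{Continuous loss of regularity}\label{sec_main}

\subsection{A uniqueness lemma}

We first check that the usual weak-strong estimate holds in the class of Definition~\ref{D}.

\begin{lemma}[Weak-strong estimate]\label{L_ws}
Let $\wt$ be a classical solution and $\theta$ a smooth, compactly supported solution. Then $w:=\wt-\theta$ satisfies
\[
\|w(\cdot,t)\|_2\leq\|w(\cdot,0)\|_2\exp\int_0^t\|\na\theta\|_\infty\,\dd\tau.
\]
\end{lemma}

\begin{proof}
The field $v[\wt]$ is bounded, since $H^{1+\alpha}\subset L^\infty$, and the pointwise gradient of $\wt$ agrees almost everywhere with the weak one. By \eqref{sqg}, the pointwise derivative $\p_t\wt$ therefore lies in $L^\infty_tL^2_x$. An everywhere differentiable function of one variable with integrable derivative is the integral of that derivative \cite[Theorem~7.21]{R}. Applying this to $\wt(x,\cdot)$ for almost every $x$, we find that $w\in W^{1,\infty}_tL^2_x\cap L^\infty_tH^1_x$. So we may multiply the equation
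\[
\p_tw+v[\wt]\cdot\na w=-v[w]\cdot\na\theta
\]
by $w$ and integrate. The transport term drops out, because $w^2\in W^{1,1}$ and $v[\wt]$ is bounded and divergence free. Hence $\ddt\|w\|_2^2\leq2\|\na\theta\|_\infty\|w\|_2^2$ for almost every $t$, and Gronwall's inequality applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T_main}}

Start from $\theta^0:=0$ and $\lambda_0:=2$. Given admissible solutions $\theta^0,\dots,\theta^{n-1}$, set
\[
G_{n-1}:=\max_{m\leq n-1}\sup_{[0,T]}\|\na\theta^m\|_\infty,\qquad\delta_n:=\varepsilon\,2^{-n-2}\ee^{-G_{n-1}}.
\]
Apply Theorem~\ref{T_infl} to $\theta^{n-1}$, with $\lambda=\lambda_n$ so large that
\[
E_{\lambda_n}\leq\delta_n,\qquad\frac{C_P}{\log\lambda_n}\leq\delta_n,\qquad\lambda_n^{-1/2}\leq\frac\varepsilon2,\qquad\lambda_n>\lambda_{n-1}^2.
\]
This gives $\eta_n$, $\psi_n$, $\mu_n$ and the admissible solution $\theta^n:=\theta^{n-1}+\eta_n$. The annuli $A_{\lambda_n}$ are pairwise disjoint and shrink to the origin, and $\sum_n\delta_n\leq\varepsilon/4$.

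\medskip
\noindent\emph{The limit.} Let $s(t):=s/(1+ct)$, and note that $s(t)\geq s(T)>1$. By \eqref{small} and \eqref{growth}, at time $t$,
\begin{equation}\label{summable}
\|\psi_n\|_{H^{s(t)}}\leq\delta_n,\qquad\|\eta_n-\psi_n\|_{H^{s+\gamma}}\leq\delta_n,\qquad\|\eta_n\|_{H^{s(t)}}\leq2\delta_n.
\end{equation}
Hence $\theta^n$ converges in $C([0,T];H^{s(T)})$ to a symmetric function $\theta$, and $\|\theta(\cdot,t)\|_{H^{s(t)}}\leq\varepsilon/2$ for every $t\in[0,T]$. By Sobolev embedding, $\theta^n\to\theta$ and $v[\theta^n]\to v[\theta]$ uniformly. Each $\theta^n$ is initially supported in $\overline{B_{\varepsilon/2}}$ and is transported with speed at most $\sum_m\delta_m\leq\varepsilon/4$. Thus $\supp\theta(\cdot,t)\subset\overline{B_{3\varepsilon/4}}$.

\medskip
\noindent\emph{The limit is a classical solution.} A compact subset of $\R^2\setminus\{0\}$ meets only finitely many of the annuli. By \eqref{small}, $\na\theta^n$ converges uniformly on such a set, uniformly in time, and then so does $\p_t\theta^n=-v[\theta^n]\cdot\na\theta^n$. Thus $\theta$ is $C^1$ and solves \eqref{sqg} on $(\R^2\setminus\{0\})\times[0,T]$. Since $\theta^n$ vanishes near the origin, \eqref{small} also gives
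\[
\limsup_{x\to0}\ \sup_{t\in[0,T]}\frac{|\theta(x,t)|}{|x|}\leq\sum_{m>n}\delta_m\qquad\text{for every }n.
\]
So $\theta=o(|x|)$ uniformly in $t$. It follows that $\theta$ is differentiable at each point $(0,t)$, with $\p_t\theta=0$ and $\na\theta=0$, and \eqref{sqg} holds there too.

\medskip
\noindent\emph{The exponent is sharp.} Suppose that $\theta(\cdot,t)\in H^\beta$ for some $t$ and some $\beta>s(t)$. We may assume that $\beta\leq s+\gamma$. By \eqref{summable}, the series $\Psi:=\sum_n\psi_n(\cdot,t)$ converges in $H^1$ and differs from $\theta(\cdot,t)$ by an element of $H^{s+\gamma}$. Hence $\Psi\in H^\beta$. The $\psi_n$ have disjoint supports, so
\[
\|\na\psi_n\|_2^2=\int\na\Psi\cdot\na\psi_n\,\dd x\leq\|\Psi\|_{H^\beta}\|\psi_n\|_{H^{2-\beta}}.
\]
By \eqref{growth},
\[
\|\Psi\|_{H^\beta}\geq\frac{\mu_n^{\beta(1+ct)-s}}{C_P^3\,c\log\mu_n}\to\infty\qquad\text{as }n\to\infty,
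\]
which is a contradiction.

\medskip
\noindent\emph{Uniqueness.} Let $\wt$ be any classical solution with $\wt(\cdot,0)=\theta(\cdot,0)$. By Lemma~\ref{L_ws} and \eqref{summable}, at every time,
\[
\|\wt-\theta^n\|_2\leq\ee^{G_n}\sum_{m>n}2\delta_m\leq\varepsilon\,2^{-n-1}.
\]
Letting $n\to\infty$ gives $\wt=\theta$. \qed

\end{document}
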